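\documentclass[11pt]{amsart}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[A short proof of Villegas' theorems on $f'(u^\ast)$]{A short proof of Villegas' theorems on $f'(u^\ast)$ for radial singular extremal solutions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $u^\ast$ be the extremal solution of $-\Delta u=\lambda f(u)$ in the unit ball of $\mathbb R^N$, with zero boundary values and $f$ positive, nondecreasing, convex and superlinear. Brezis and V\'azquez asked whether $f'(u^\ast)$ behaves like $C/r^2$ when $u^\ast$ is singular. Villegas showed that this is true for the upper limit of $r^2f'(u^\ast)$, that it can fail for the lower limit, and that $f'(u^\ast)$ can be prescribed in a large class. We give a short proof of all his results, based on a scalar Riccati equation and a formula for the derivative of $\lambda r^2f(u)+2ru'$.
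\end{abstract}

\maketitle

\section{Introduction and main results}

Let $B_1$ be the unit ball of $\mathbb R^N$ and $r=|x|$. We study the problem
$$
\left\{
\begin{array}{ll}
-\Delta u=\lambda f(u)\quad & \mbox{ in } B_1,\\
u>0 & \mbox{ in } B_1,\\
u=0 & \mbox{ on } \partial B_1,
\end{array}
\right. \eqno{(P_\lambda)}
$$
where $\lambda>0$ and
\begin{equation}\label{hyp}
f\in C^1([0,\infty)) \mbox{ is nondecreasing and convex},\quad f(0)>0,\quad \lim_{t\to\infty}\frac{f(t)}{t}=\infty.
\end{equation}

We recall the basic theory (see \cite{BCMR,BV,Dup}). A \emph{weak solution} is a function $u\geq0$ such that $u$ and $(1-r)f(u)$ are in $L^1(B_1)$ and $-\int u\Delta\zeta=\lambda\int f(u)\zeta$ for all $\zeta\in C^2(\overline{B_1})$ vanishing on $\partial B_1$. It is \emph{stable} if
$$
\int_{B_1}\lambda f'(u)\xi^2\,dx\leq\int_{B_1}|\nabla\xi|^2\,dx\qquad\mbox{for all }\xi\in C^1_c(B_1).
$$
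There is $\lambda^\ast\in(0,\infty)$ such that $(P_\lambda)$ has a minimal classical solution $u_\lambda$ for $\lambda<\lambda^\ast$ and no weak solution for $\lambda>\lambda^\ast$. The solutions $u_\lambda$ are stable, and as $\lambda\uparrow\lambda^\ast$ they increase to a weak solution $u^\ast$ of $(P_{\lambda^\ast})$, the \emph{extremal solution}.

For $N\leq9$ the extremal solution is bounded. This is due to Cabr\'e and Capella \cite{CC} in the ball, and to Cabr\'e, Figalli, Ros-Oton and Serra \cite{CFRS} in general smooth domains. For $N\geq10$ and $f(u)=e^u$ one has $u^\ast=-2\log r$ (see \cite{JL}), and so $f'(u^\ast)=r^{-2}$. Brezis and V\'azquez \cite[Open problem 5]{BV} asked whether $f'(u^\ast)$ always looks like $C/r^2$ near a singularity. Villegas \cite{V} settled the question in the ball with the following four theorems. The second one is the negative answer.

\begin{theorem}\label{limsup}
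Let $N\geq10$ and let $f$ satisfy \eqref{hyp}. If $u^\ast$ is unbounded, then
$$
\frac{2(N-2)}{\lambda^\ast}\leq\limsup_{r\to0}r^2f'(u^\ast(r))\leq\frac{\lambda_1}{\lambda^\ast},
$$
where $\lambda_1$ is the first Dirichlet eigenvalue of $-\Delta$ in $B_1$.
\end{theorem}

\begin{theorem}\label{liminf}
Let $N\geq10$ and let $\varphi:(0,1)\to(0,\infty)$ be any function tending to $\infty$ as $r\to0$. For some $f\in C^\infty([0,\infty))$ satisfying \eqref{hyp}, $u^\ast$ is unbounded and
$$
\liminf_{r\to0}\frac{f'(u^\ast(r))}{\varphi(r)}=0.
$$
\end{theorem}

\begin{theorem}\label{oscillation}
Let $N\geq10$, $2(N-2)\leq C_2\leq(N-2)^2/4$ and $0\leq C_1\leq C_2$. For some $f\in C^\infty([0,\infty))$ satisfying \eqref{hyp}, $\lambda^\ast=1$, $u^\ast$ is unbounded and
$$
\liminf_{r\to0}r^2f'(u^\ast(r))=C_1,\qquad\limsup_{r\to0}r^2f'(u^\ast(r))=C_2.
$$
\end{theorem}

\begin{theorem}\label{prescribed}
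Let $N\geq10$ and let $\Psi\in C((0,1])$ be nonincreasing, with
$$
2(N-2)\leq r^2\Psi(r)\leq\frac{(N-2)^2}{4}\qquad\mbox{for }0<r\leq1.
$$
For some $f$ satisfying \eqref{hyp}, $\lambda^\ast=1$ and $f'(u^\ast(r))=\Psi(r)$ on $(0,1]$. The nonlinearities with these properties are exactly the functions $\alpha f(\cdot/\alpha)$, $\alpha>0$, and their extremal solutions are $\alpha u^\ast$.
\end{theorem}

Theorem \ref{prescribed} is stated in \cite{V} for $N\geq11$; when $N=10$ the only admissible function is $\Psi=16/r^2$. More recently, Figalli and Franceschini \cite{FF} proved a version of Theorem \ref{limsup} in general domains, for averages of $f'(u^\ast)$ over balls and with dimensional constants. They also modified the examples of \cite{V} so that the rescaled averages have lower limit zero (compare Remark \ref{averages}).

The purpose of this note is to prove the four theorems more simply. We keep the plan of \cite{V}: prescribe the potential $\Psi=f'(u)$, taking it of size $r^{-2}$ on very long ranges of scales, then recover $u'$ and read off $f$. The argument for the upper bound in Theorem \ref{limsup} is also the one in \cite{V}. There, the other steps rest on a singular linear problem solved by minimization in $W^{1,2}$, a comparison principle for that problem, and its explicit solution for a potential made of three pieces. None of these is needed here. We obtain $u'$ from a first order equation with an invariant interval. A single identity, \eqref{E} below, then gives both the lower bound in Theorem \ref{limsup} and the unboundedness of all the examples.

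The passage to a Riccati equation is classical (see \cite[Chapter XI]{H}), and the quantity $N-p=\lambda rf(u)/|u'|$ used below is one of the homology variables of the Lane--Emden theory \cite{Ch}. A related ODE computation, for one truncation of the potential $2(N-2)/r^2$, appears in Peng, Tao and Zou \cite[Lemma 3.1]{PTZ}.

Besides the basic theory recalled above, we use two results, both of which are also used in \cite{V}. The first is Hardy's inequality
$$
\frac{(N-2)^2}{4}\int_{B_1}\frac{\xi^2}{r^2}\,dx\leq\int_{B_1}|\nabla\xi|^2\,dx,\qquad\xi\in C_c^1(B_1).
$$
The second is the criterion of Brezis and V\'azquez \cite[Theorem 3.1]{BV}: \emph{if $f$ satisfies \eqref{hyp} and $u\in H^1_0(B_1)$ is an unbounded stable weak solution of $(P_\lambda)$, then $\lambda=\lambda^\ast$ and $u=u^\ast$.}

\section{Proof of the main results}

Throughout, $N\geq10$ and $m=(N-2)/2$. Thus $m^2$ is the Hardy constant and $2(N-2)\leq m^2$.

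The minimal solutions are radial, because minimality is preserved by rotations. Integrating the equation gives
\begin{equation}\label{flux}
-u_\lambda'(r)=r\int_0^1t^{N-1}\lambda f(u_\lambda(rt))\,dt>0,\qquad0<r\leq1.
\end{equation}
Hence $u^\ast$ is radial, nonincreasing and finite on $(0,1]$, and $f(u^\ast)\in L^1(B_1)$. By monotone convergence, \eqref{flux} also holds for $u^\ast$ and $\lambda^\ast$, and $u_\lambda'\to(u^\ast)'$ pointwise on $(0,1]$. In particular $u_\lambda,u^\ast\in C^3((0,1])$.

Now let $u\in C^3((0,1])$ be any radial function with $w:=-u'>0$, and set
$$
g=-\Delta u=w'+\frac{N-1}{r}\,w,\qquad p=1-\frac{rw'}{w},\qquad E=r^2g-2rw.
$$
Then
\begin{equation}\label{gE}
g=(N-p)\frac wr,\qquad E=(N-2-p)\,rw.
\end{equation}
Since $(w/r)'=-pw/r^2$, we get $g'=-\big(rp'+p(N-p)\big)w/r^2$. So, for a given function $\Psi$, the relation $g'=-\Psi w$ is equivalent to the Riccati equation
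\begin{equation}\label{ric}
rp'=r^2\Psi-p(N-p).
\end{equation}
When it holds, $E'=r^2g'+2(rg-rw'-w)$ becomes
\begin{equation}\label{E}
E'=\big(2(N-2)-r^2\Psi\big)\,w.
\end{equation}
If $-\Delta u=\lambda f(u)$, then \eqref{ric} and \eqref{E} hold with $\Psi=\lambda f'(u)$.

\medskip

\noindent\textbf{Proof of Theorem \ref{limsup}.}
Let $\lambda<\lambda^\ast$. In the ball $B_r$ we have $f'(u_\lambda)\geq f'(u_\lambda(r))$. Testing stability with the first Dirichlet eigenfunction of $B_r$ therefore gives $\lambda f'(u_\lambda(r))\leq\lambda_1/r^2$. The upper bound follows as $\lambda\uparrow\lambda^\ast$.

If the lower bound fails, there are $\varepsilon>0$ and $\rho\in(0,1)$ such that
$$
r^2\lambda f'(u_\lambda)\leq r^2\lambda^\ast f'(u^\ast)\leq2(N-2)-\varepsilon\qquad\mbox{on }(0,\rho],
$$
for all $\lambda<\lambda^\ast$. Integrate \eqref{E} for $u=u_\lambda$ over $(0,\rho)$. As $u_\lambda$ is classical, $E(0^+)=0$, and so
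$$
\varepsilon\big(u_\lambda(0)-u_\lambda(\rho)\big)\leq E(\rho)\leq\rho^2\lambda f(u_\lambda(\rho)).
$$
Thus $u_\lambda\leq u^\ast(\rho)+\lambda^\ast f(u^\ast(\rho))/\varepsilon$ in $B_1$ for all $\lambda<\lambda^\ast$. Hence $u^\ast$ is bounded, a contradiction. \qed

\begin{lemma}\label{riccati}
Let $\Psi\in C((0,1])$ satisfy $0\leq r^2\Psi\leq m^2$.
\begin{enumerate}
\item[i)] A solution of \eqref{ric} with $p(\rho)\in[0,m]$ exists on $[\rho,1]$ and takes its values in $[0,m]$ there.
\item[ii)] Equation \eqref{ric} has exactly one solution $p:(0,1]\to[0,m]$.
\end{enumerate}
\end{lemma}

\begin{proof}
i) The right-hand side of \eqref{ric} is nonnegative at $p=0$, and at $p=m$ it is at most $m^2-m(m+2)<0$. So the constants $0$ and $m$ are a subsolution and a supersolution.

ii) For $0<\rho<1$, let $K_\rho$ be the set of values $p(1)$ of the solutions with $p(\rho)\in[0,m]$. These sets are nonempty and compact, and by i) they decrease as $\rho\downarrow0$. The solution whose value at $1$ is a point of $\bigcap_\rho K_\rho$ maps $(0,1]$ into $[0,m]$.

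If $p$ and $q$ are two such solutions, then $r(p-q)'=-(N-p-q)(p-q)$ and $N-p-q\geq2$. Hence $r^2|p-q|$ is nonincreasing. It tends to $0$ as $r\to0$, so $p=q$.
\end{proof}

\begin{proposition}\label{construction}
Let $\Psi\in C((0,1])$ be nonincreasing, with $0\leq r^2\Psi\leq m^2$. Suppose that, for arbitrarily small values of $b>0$,
\begin{equation}\label{block}
r^2\Psi(r)\geq2(N-2)\qquad\mbox{for all }r\in[be^{-1/b^2},b].
\end{equation}
Then there is $f$ satisfying \eqref{hyp} for which $\lambda^\ast=1$, $u^\ast$ is unbounded and $f'(u^\ast)=\Psi$ on $(0,1]$. If $\Psi$ is $C^\infty$, so is $f$.
\end{proposition}

\begin{proof}
Take $p$ from Lemma \ref{riccati} ii) and define
\begin{equation}\label{defu}
w(r)=r\exp\left(\int_r^1\frac{p(s)}{s}\,ds\right),\qquad u(r)=\int_r^1w(s)\,ds.
\end{equation}
Then $u\in C^3((0,1])$ and $p=1-rw'/w$. So \eqref{gE} and \eqref{E} hold, and $g'=-\Psi w$. From $0\leq p\leq m$ we get
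$$
r\leq w\leq r^{1-m},\qquad m\,rw\leq E\leq2m\,rw.
$$

Let $b$ satisfy \eqref{block}. By \eqref{E}, $E$ is nonincreasing on $[be^{-1/b^2},b]$. For $r$ in this interval, therefore,
$$
2m\,rw(r)\geq E(r)\geq E(b)\geq m\,b\,w(b)\geq m\,b^2.
$$
That is, $w(r)\geq b^2/(2r)$ there, and integration gives $\int_0^bw\geq1/2$. Since $b$ can be arbitrarily small, $\int_0^1w=\infty$.

Thus $u$ is a decreasing diffeomorphism of $(0,1]$ onto $[0,\infty)$. Put $f=g\circ u^{-1}$. This function is $C^1$, and it is $C^\infty$ if $\Psi$ is. We have
$$
-\Delta u=f(u),\qquad f'(u)=\frac{g'}{u'}=\Psi,\qquad f(0)=N-p(1)>0.
$$
So $f'=\Psi\circ u^{-1}$ is nonnegative and nondecreasing, and by \eqref{block} it tends to $\infty$. This proves \eqref{hyp}.

Finally, the bounds $u\leq r^{1-m}$, $|\nabla u|\leq r^{1-m}$ and $0<f(u)\leq Nr^{-m}$ show that $u\in H_0^1(B_1)$ and $f(u)\in L^1(B_1)$. In Green's formula on $B_1\setminus B_\rho$ the terms on $\partial B_\rho$ are $O(\rho^{N-m})$, so $u$ is a weak solution of $(P_1)$. It is stable by Hardy's inequality, since $f'(u)\leq m^2/r^2$. The criterion of Brezis and V\'azquez gives $\lambda^\ast=1$ and $u^\ast=u$.
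\end{proof}

\begin{lemma}\label{potential}
Let $\varphi$ be as in Theorem \ref{liminf}. There are a nonincreasing function $\psi\in C^\infty((0,1])$ and a sequence $b_n\downarrow0$ such that
$$
0<r^2\psi\leq1,\qquad r^2\psi=1\ \mbox{ on }[b_ne^{-1/b_n^2},b_n],\qquad\liminf_{r\to0}\frac{\psi(r)}{\varphi(r)}=0.
$$
\end{lemma}

\begin{proof}
Start from $b_1=1$. Given $b_n$, put $a_n=\frac12b_ne^{-1/b_n^2}$ and choose $b_{n+1}\in(0,a_n/2)$ so small that $\varphi(2b_{n+1})\geq n\,a_n^{-2}$. The function
$$
\psi_0(r)=\min\{r^{-2},a_n^{-2}\},\qquad b_{n+1}<r\leq b_n,
$$
is nonincreasing on $(0,1]$. To smooth it, fix $k\in C_c^\infty((1/2,1))$ with $k\geq0$ and $\int k=1$, and set
$$
\psi(r)=\int_{1/2}^1s^2\psi_0(rs)\,k(s)\,ds=r^{-3}\int_0^1t^2\psi_0(t)\,k(t/r)\,dt.
$$
The second expression shows that $\psi$ is smooth. The first shows that $\psi$ is nonincreasing and that $r^2\psi(r)$ is an average of $t^2\psi_0(t)$ over $r/2<t<r$. Hence $0<r^2\psi\leq1$, and $r^2\psi=1$ on $[2a_n,b_n]$. Since $\psi_0\leq a_n^{-2}$ on $(b_{n+1},1]$, it also gives
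$$
\psi(2b_{n+1})\leq a_n^{-2}\leq\varphi(2b_{n+1})/n.\qedhere
$$
\end{proof}

\noindent\textbf{Proof of Theorem \ref{liminf}.}
Take $\psi$ from Lemma \ref{potential} and apply Proposition \ref{construction} to $\Psi=2(N-2)\psi$. \qed

\medskip

\noindent\textbf{Proof of Theorem \ref{oscillation}.}
Take $\psi$ from Lemma \ref{potential} with $\varphi=r^{-2}$, and put
$$
\Psi=C_1r^{-2}+(C_2-C_1)\psi.
$$
This function is smooth and nonincreasing, and $C_1\leq r^2\Psi\leq C_2\leq m^2$. Moreover $\liminf_{r\to0}r^2\Psi=C_1$, while $r^2\Psi=C_2\geq2(N-2)$ on every interval $[b_ne^{-1/b_n^2},b_n]$. Proposition \ref{construction} gives the required $f$. \qed

\medskip

\noindent\textbf{Proof of Theorem \ref{prescribed}.}
Proposition \ref{construction} provides $f$, with $u^\ast$ given by \eqref{defu}. By scaling, $\alpha f(\cdot/\alpha)$ has the same properties and has extremal solution $\alpha u^\ast$.

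Conversely, let $h$ satisfy \eqref{hyp} and have extremal parameter $1$. Denote by $v_\lambda$, $\lambda<1$, its minimal solutions and by $v_1$ its extremal solution, and suppose that $h'(v_1)=\Psi$. For $\lambda\leq1$, the function
$$
p_\lambda=1-\frac{rv_\lambda''}{v_\lambda'}=N-\frac{r\lambda h(v_\lambda)}{|v_\lambda'|}
$$
solves \eqref{ric} with the potential $\lambda h'(v_\lambda)$, which lies between $0$ and $\Psi$.

Let $\lambda<1$. Since $h(v_\lambda)$ is positive, nonincreasing and continuous up to $r=0$, formula \eqref{flux} shows that $p_\lambda\geq0$ and $p_\lambda(0^+)=0$. By Lemma \ref{riccati} i), $0\leq p_\lambda\leq m$ on $(0,1]$. Letting $\lambda\uparrow1$ we obtain $0\leq p_1\leq m$. By Lemma \ref{riccati} ii), $p_1$ is then the function $p$ in \eqref{defu}.

It follows that $v_1'=\alpha(u^\ast)'$ for some $\alpha>0$. Both solutions vanish at $r=1$, so $v_1=\alpha u^\ast$ and
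$$
h(\alpha u^\ast)=-\Delta v_1=\alpha f(u^\ast).
$$
As $u^\ast$ takes every value in $[0,\infty)$, we conclude that $h=\alpha f(\cdot/\alpha)$. \qed

\begin{remark}\label{averages}
For $\varphi=r^{-2}$, the example built for Theorem \ref{liminf} already has the property
$$
\liminf_{\rho\to0}\rho^{2-N}\int_{B_\rho}f'(u^\ast)\,dx=0
$$
obtained in \cite{FF}. Indeed, put $y_n=2b_{n+1}$ and $\rho_n=\sqrt{y_na_n}$, and note that $y_n/a_n\leq n^{-1/2}$. Using $\psi\leq r^{-2}$ on $(0,y_n)$ and $\psi\leq a_n^{-2}$ on $[y_n,1]$, we find
$$
\rho_n^{2-N}\int_0^{\rho_n}\psi(r)\,r^{N-1}\,dr\leq\Big(\frac{y_n}{\rho_n}\Big)^{N-2}+\Big(\frac{\rho_n}{a_n}\Big)^2\longrightarrow0.
$$
\end{remark}

\end{document}
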